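\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\DD{\mathcal{D}}
\def\GG{\mathcal{G}}
\def\UU{\mathcal{U}}
\def\Sg{\mathcal{S}}
\def\zz{\mathfrak{z}}
\def\hH{\widehat{H}}
\def\eps{\varepsilon}
\def\id{\operatorname{id}}
\def\err{\operatorname{err}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\one{\mathbf{1}}

\begin{document}

\title{The error in the Oseledets theorem for generic\\
volume preserving and symplectic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
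We prove that every volume preserving or symplectic diffeomorphism of a
closed connected manifold is a $C^1$ limit of diffeomorphisms of the same
kind whose Oseledets splitting is trivial or dominated, and whose
derivative, written in a suitable measurable frame field, is a constant
diagonal matrix up to signs.

This removes the subexponential error from the generic dichotomy of Bochi
and Viana. For a generic $f$ and almost every point, the maps
$e^{-n\lambda_i}Df^n|E^i$ converge to the identity along a subsequence,
simultaneously on all Oseledets spaces. Along a subsequence independent of
the point, the error in the Oseledets theorem grows more slowly than any
prescribed divergent sequence. Passing to subsequences cannot be avoided.
\end{abstract}

\section{Introduction}

The theorem of Oseledets says that a unit vector in the Oseledets space
$E^i$ satisfies
\begin{equation}\label{e.oseledets}
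\log\|Df^n v\| = n\lambda_i+o(n).
\end{equation}
In general the spaces $E^i$ are only measurable, and nothing more is known
about the error term. Ma\~n\'e~\cite{Mane} proposed to improve this picture
for $C^1$ generic conservative diffeomorphisms.

The spaces $E^i$ are now well understood. Following the work of
Bochi~\cite{B02} on surfaces, Bochi and Viana~\cite{BV} showed that the
Oseledets splitting of a generic volume preserving diffeomorphism is
trivial or dominated along almost every orbit. Bochi~\cite{B10} did the
same for symplectic maps. Avila, Crovisier and Wilkinson~\cite{ACW1,ACW2}
proved that a generic map with some non-zero exponent is ergodic, which
makes the domination global. Very recently, Tang and Li~\cite{TL} obtained
generic ergodicity in the whole volume preserving space, and J.~Rodriguez
Hertz~\cite{RH} announced generic stable ergodicity in the dominated case.

In these theorems, absence of domination forces two vectors to grow at the
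same rate up to a factor $e^{o(n)}$. Here we deal with that factor. We show
that \emph{after a $C^1$ small perturbation, the error in
\eqref{e.oseledets} vanishes identically in a suitable measurable
Riemannian metric}. There is no hypothesis on the dimension, the entropy or
the number of bundles. For generic maps it follows that \emph{the error,
measured in a smooth metric, tends to zero along a subsequence}.

\subsection{The generic dichotomy with an error term}

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$,
with a smooth volume $\mu$ of total mass one. We denote by $\DD$ either the
space of $C^1$ diffeomorphisms preserving $\mu$, or the space of $C^1$
diffeomorphisms preserving a symplectic form whose volume is $\mu$. The word
\emph{conservative} refers to the chosen structure.

A continuous $Df$-invariant splitting $TM=E^1\oplus\dots\oplus E^k$ is
\emph{dominated} if there is $n\ge1$ such that
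$\|Df^nv\|\ge2\|Df^nw\|$ for all $x\in M$, all $i<j$, and all unit vectors
$v\in E^i_x$, $w\in E^j_x$. It is \emph{trivial} if $k=1$. When it is the
Oseledets splitting, with exponents $\lambda_1>\dots>\lambda_k$, we put
$$
\err_n(f,x)=\max_i\ \max_{v\in E^i_x,\ \|v\|=1}
\big|\log\|Df^n_xv\|-n\lambda_i\big|.
$$

\begin{theorem}\label{t.generic}
Let $a_n\to\infty$ be any sequence. For every $f$ in a residual subset of
$\DD$, the exponents are constant almost everywhere, the Oseledets
splitting is trivial or extends to a dominated splitting of $TM$, and the
following hold.
\begin{itemize}
\item[(a)] For almost every $x$ there are times $n_j\to\infty$ such that
$f^{n_j}(x)\to x$ and
$$
e^{-n_j\lambda_i}\,Df^{n_j}_x|E^i_x\longrightarrow\id_{E^i_x}
\quad\text{for all } i=1,\dots,k.
$$
In particular $\liminf_n\err_n(f,x)=0$.
\item[(b)] There are times $n_j\to\infty$, independent of the point, such
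that almost every $x$ satisfies $\err_{n_j}(f,x)\le a_{n_j}$ for all large
$j$.
\end{itemize}
\end{theorem}

The assertions preceding (a) and (b) are the known results quoted above,
and we use them in the proof. At other times the error is as large as
\eqref{e.oseledets} permits:

\begin{theorem}\label{t.sharp}
Let $b_n=o(n)$. For every $f$ in a residual subset of $\DD$ there are times
$n_j\to\infty$ such that almost every $x$ satisfies
$\err_{n_j}(f,x)>b_{n_j}$ for all large $j$.
\end{theorem}

\subsection{Reduction to a constant matrix}

Theorem~\ref{t.generic} is a consequence of our main result:

\begin{theorem}\label{t.dense}
Every $f\in\DD$ is a $C^1$ limit of maps $g\in\DD$ with the following
property. There are a trivial or dominated splitting
$TM=E^1\oplus\dots\oplus E^k$, constants $\lambda_1>\dots>\lambda_k$, and
measurable vector fields $v_{i,l}$ forming a basis of each $E^i$ almost
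everywhere, such that
$$
Dg_x\,v_{i,l}(x)=\pm e^{\lambda_i}\,v_{i,l}(g(x))
\quad\text{for almost every $x$.}
$$
If the bundles are orientable, the signs may be taken independent of $x$.
If $k\ge2$, the map $g$ may be taken ergodic.
\end{theorem}

So the Oseledets--Pesin $\eps$-reduction theorem~\cite[Supplement]{KH}
holds densely with $\eps=0$, and even the rotational part of the derivative
disappears. By theorem~\ref{t.sharp}, such maps form a meager set. Nor can
they be taken smooth:

\begin{example}
Let $f$ be an area preserving Anosov map of the torus having two periodic
orbits with different exponents. Every $C^1$ nearby map has two such
orbits. If it is $C^2$, the measurable Liv\v{s}ic theorem~\cite{Liv} prevents
the logarithm of its unstable derivative from being measurably cohomologous
to a constant. By theorem~\ref{t.dense}, that is nevertheless what happens
for a dense set of $C^1$ maps near $f$.
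\end{example}

\subsection{Method and related problems}

Continuous linear cocycles have been perturbed into cocycles with invariant
conformal structures by Avila, Bochi and Damanik~\cite{ABD}, Bochi and
Navas~\cite{BN}, and Bochi~\cite{B15}. For derivatives there is an
additional obstruction. If $h$ is supported in a ball, then $Dh-I$ has mean
zero, so a correction made at some points is paid for at others. In
\cite{BV} it is enough that those other points have small measure. For us
it is not, since a long orbit meets them many times.

We regard a perturbation along an orbit as a sequence of fair coin tosses,
each chosen in the light of the earlier outcomes. Random walks were brought
into the subject by Bochi~\cite{B10}, and the tosses are realized by the
laminates of convex integration~\cite{MS}. The main point is to design
tosses that keep the normalized derivative bounded in probability
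\emph{uniformly in the length of the orbit}. This is done in
section~\ref{s.control}. A first strategy creates exponential growth by
noise, as in Furstenberg~\cite{Fur} and Virtser~\cite{Vir}, and aims this
growth against the distortion accumulated so far. A second strategy
improves an almost invariant frame field while changing it very little. It
controls the Jacobians of the bundles through the concavity effect of Shub
and Wilkinson~\cite{SW} and Baraviera and Bonatti~\cite{BB}.
Section~\ref{s.real} turns strategies into diffeomorphisms, using towers as
in~\cite{B02,BV}. The theorems are proved in section~\ref{s.proofs}.

We leave the following questions open.

\begin{problem}
Can the signs in theorem~\ref{t.dense} be made constant when the bundles
are not orientable?
\end{problem}

\begin{problem}
Can the vector fields be chosen with $\log\|v_{i,l}\|$ integrable?
\end{problem}

\section{Preliminaries}

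\subsection{Generic properties}

We use three published facts about a generic $g\in\DD$. It has countably
many periodic points~\cite{Rob}. Its Oseledets splitting is trivial or
dominated along almost every orbit~\cite{BV,B10}. Either all its exponents
vanish almost everywhere, or it is ergodic~\cite{B02,ACW1,ACW2}. Let $\GG$
be the residual set of maps with these properties. Domination extends to
closures, so the Oseledets splitting of $g\in\GG$ is the finest dominated
splitting of $TM$ (trivial if there is no other), and its exponents are
constant.

The number of bundles in the finest dominated splitting is a bounded lower
semi-continuous function on $\DD$. Hence it is locally constant on an open
and dense set. All three theorems are local, so we fix a small open set
$\UU$ on which this splitting $E^1\oplus\dots\oplus E^k$ varies
continuously, with uniform bounds for $\|Dg^{\pm1}\|$, for the angles and
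for the domination. A constant is \emph{uniform} if it depends only on
$\UU$. Note that the maps of $\GG\cap\UU$ are ergodic when $k\ge2$.

\subsection{Frames and defects}

Split $\R^d=V_1\oplus\dots\oplus V_k$ into consecutive coordinate blocks,
with $\dim V_i=\dim E^i$. In the symplectic case $E^i$ is dual to
$E^{k+1-i}$ and skew-orthogonal to the other bundles, and we give $\R^d$ the
form $\omega=\sum_{j\le d/2}dx_j\wedge dx_{d+1-j}$. Put $r=k-1$ in the
volume preserving case and $r=\lfloor k/2\rfloor$ in the symplectic case.

Let $\hH$ be the group of conservative block diagonal matrices, and $H$ its
identity component. Each $h\in\hH$ can be written uniquely as
$$
h=e^\chi h_1\cdots h_s\,S,
\qquad \chi\in\zz,\quad h_a\in H_a,\quad S\in\Sg .
$$
Here $\zz$ consists of the matrices in the Lie algebra of $H$ that are scalar
on each block, and $\Sg$ is a fixed group of diagonal sign matrices. The
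\emph{simple factors} $H_a$ are the non-trivial groups $\SL(V_i)$ in the
volume preserving case. In the symplectic case they are the non-trivial
groups $\SL(V_i)$, $i\le r$, acting dually on $V_{k+1-i}$, and the
symplectic group of the middle block if $k$ is odd. The homomorphisms
$$
X_i(h)=\log\big|\det h|V_i\big|,\qquad 1\le i\le r,
$$
determine $\chi$.

Let $\rho(h_a)$ be the Euclidean norm of the vector of logarithms of the
singular values of $h_a$ on its block. Let $|h_a|$ be the distance from
$h_a$ to $I$ in the left invariant metric of $H_a$ defined by the
Hilbert--Schmidt norm. Then
$\rho(h_a)\le|h_a|\le\rho(h_a)+\mathrm{const}$. Set
$$
\rho(h)=\sum_a\rho(h_a),\qquad
|h|=\sum_a|h_a|+\sum_i|X_i(h)|+\one_{S\ne I}.
$$
Both functions are subadditive, and invariant under inversion and under
conjugation by $\Sg$.

A \emph{frame field} for $g\in\UU$ is a measurable family of conservative
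linear maps $m(x):\R^d\to T_xM$ with $m(x)V_i=E^i_x$. For each $g$ we fix a
\emph{reference} frame field $o$, with $\|o^{\pm1}\|$ uniformly bounded, and
write
$$
A(x)=o(gx)^{-1}Dg_x\,o(x)\in\hH .
$$
Any frame field is $m=ou$ with $u:M\to\hH$. Given $\chi\in\zz$, its
\emph{defect} $D:M\to H$ is defined by
\begin{equation}\label{e.defect}
u(gx)^{-1}A(x)u(x)=D(x)S(x)e^\chi,\qquad S(x)\in\Sg .
\end{equation}
Our goal is to obtain $D=I$ almost everywhere.

\begin{definition}
A triple $(g,m,\chi)$ has \emph{type} $(C,\eta,\delta)$ if
$g\in\GG\cap\UU$, the function $|u|$ is bounded,
$\mu\{\rho(u)>C\}<\eta$, and $\int|D|\,d\mu<\delta$.
\end{definition}

\subsection{Block factorization}\label{ss.LU}

We write $P=L\Delta U$ when $\Delta=\Delta(P)$ is block diagonal and $L$,
$U$ are block lower and upper triangular, with identity diagonal blocks.
The factorization is unique when it exists, and the factors are
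conservative if $P$ is.

Along an orbit $x_j=g^jx$, write $A_j=A(x_j)$ and consider the products
\begin{equation}\label{e.product}
P_j=A_{j-1}B_{j-1}\cdots A_0B_0,\qquad \|B_l-I\|\le\eps .
\end{equation}
By the cone criterion for domination, $P_j$ keeps each space
$V_1\oplus\dots\oplus V_i$ in a narrow cone, and $P_j^{-1}$ does the same
for $V_{i+1}\oplus\dots\oplus V_k$. So for small $\eps$ the factorization of
$P_j$ exists, and $L$, $U$ tend to $I$ as $\eps\to0$, uniformly in $g$, $x$
and $j$. We always take $\eps$ so small that they are close to $I$. For any
block lower unipotent $L'$ close to $I$ we then have
\begin{gather}
\Delta(P_jL')=\Delta(P_j)\,\Delta(UL')
=\Delta(P_j)\big(I+O(\|L'-I\|)\big),\label{e.tilt}\\
(A_{j-1}\cdots A_0)\,L'\,(A_{j-1}\cdots A_0)^{-1}=I+O(\vartheta^j),
\label{e.decay}
\end{gather}
with uniform constants and a uniform $\vartheta<1$. The second formula is
just domination.

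Let $g'=g\circ h$, where $\|Dh-I\|=O(\eps)$ and $h$ is sufficiently $C^0$
close to the identity. By the same criterion, the splitting of $g'$ is the
image of that of $g$ under a conservative bundle map $\Psi$ close to the
identity. We normalize it to $\Phi=\Psi\Delta(\Psi)^{-1}$. Then
\begin{equation}\label{e.Phi}
\Phi(x)=L(x)U(x),\qquad
\Phi(g'^jx)^{-1}Dg'^j_x\,\Phi(x)=\Delta\big(Dg'^j_x\,L(x)\big)
\end{equation}
in the reference frames of $g$, because the left hand side of the second
formula is block diagonal. Moreover $\Phi\to I$ uniformly as $\eps\to0$.

\subsection{Linear algebra in a simple factor}

A \emph{shear direction} is a matrix $N=v\otimes\xi$ with $\xi(v)=0$. In the
symplectic case we require $\xi$ to be a multiple of $\omega(\cdot,v)$.
Thus $N^2=0$ and $I+tN$ is conservative for all $t$.

Let $H_*$ be a simple factor, acting on a block of dimension $p$. Its
subgroup $K_*$ of orthogonal matrices is compact and connected. The Lie
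algebra of $H_*$ has a basis $N_1,\dots,N_q$ of shear directions of norm
one, with $q\le d^2$. So each $h\in H_*$ near $I$ is a product
\begin{equation}\label{e.shears}
h=(I+t_qN_q)\cdots(I+t_1N_1),\qquad t_l=O(\|h-I\|).
\end{equation}

\begin{lemma}\label{l.algebra}
Let $c_0=d^{-2}$.
\begin{enumerate}
\item If $u,D\in H_*$ and $\rho(D)\le1$, there is $h\in H_*$ such that
$Du^{-1}hu\in K_*$ and $\|h-I\|=O(\rho(D))$. The constant does not depend
on $u$.
\item If $Q,R\in H_*$ and $\rho(Q)\le c_0\rho(R)$, there is $w\in K_*$ with
$\rho(QwR)\le\rho(R)-c_0\rho(Q)/2$.
\item Given $t>0$, let $h_1,h_2,\dots$ be independent copies of
$\prod_l(I\pm tN_l)(I\pm tN_l)$, all signs being fair and independent. There
is $c_1>0$ such that, for any fixed matrices $F_j$ with $|\det F_j|=1$, the
product $Q=F_nh_n\cdots F_1h_1F_0$ satisfies
$$
\E\rho(Q)\ge c_1n,\qquad \Prob\big(\rho(Q)\le c_1n/2\big)\le e^{-c_1n/2}.
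$$
\end{enumerate}
\end{lemma}

Part 1 is in the spirit of~\cite{BN,B15}. Part 3 is the spectral gap
argument of~\cite{Fur,Vir}.

\begin{proof}
For part 1, write $u=w_1\alpha w_2$ with $w_i\in K_*$ and $\alpha$ positive
diagonal with non-increasing entries. The Iwasawa decomposition gives a lower
triangular $T\in H_*$, with positive diagonal, such that
$Dw_2^{-1}T\in K_*$. Then $\rho(T)=\rho(D)$, so $T-I=O(\rho(D))$.
Conjugation by $\alpha$ does not increase the entries of a lower triangular
matrix. So $h=w_1\alpha T\alpha^{-1}w_1^{-1}$ works.

For part 2, write $R=w_1e^{\sigma}w_2$ and $Q=w_3e^{-\tau}w_4$, where
$\sigma$ and $\tau$ are traceless diagonal matrices with non-increasing
entries. Then
$$
\langle\sigma,\tau\rangle
=\frac1p\sum_{i<j}(\sigma_i-\sigma_j)(\tau_i-\tau_j)
\ge c_0\|\sigma\|\,\|\tau\|
$$
for the Euclidean norms. With $w=w_4^{-1}w_1^{-1}$ we get
$\rho(QwR)^2=\|\sigma-\tau\|^2\le\|\sigma\|^2-c_0\|\sigma\|\|\tau\|$, which
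implies the claim.

For part 3, consider the unitary representation
$$
(\pi_F\varphi)(v)=\|F^{-1}v\|^{-p/2}\varphi\big(F^{-1}v/\|F^{-1}v\|\big)
$$
on $L^2$ of the unit sphere. The law of $h_1$ has atoms at $I$ and at each
$I+2tN_l$. If $\|\E\pi_{h_1}\|=1$, there are unit vectors $\varphi$ that are
arbitrarily nearly invariant under all the $I+2tN_l$. A weak limit of the
densities $|\varphi|^2$ gives a probability on projective space invariant
under these matrices. By recurrence it is carried by $\ker N_l$ for every
$l$. This is impossible, as the kernels intersect trivially. Hence
$\|\E\pi_{h_1}\|\le e^{-c_1p/2}$ for some $c_1>0$, and
$$
\E\, e^{-p\rho(Q)/2}\le\E\langle\pi_Q1,1\rangle\le e^{-c_1pn/2}.
$$
Now apply the inequalities of Jensen and Markov.
\end{proof}

\subsection{Windows and tightness}

Let $g\in\GG$ and $N\ge1$. Any set of measure larger than $1-\eta$ contains
a set $Y$ such that
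\begin{equation}\label{e.windows}
Y,gY,\dots,g^{N-1}Y\ \text{are disjoint, and}\ N\mu(Y)>1-\eta .
\end{equation}
Indeed, take a very tall Rokhlin tower of almost full measure, and intersect
the given set with the floors in the best residue class modulo $N$. Orbit
segments of length $N$ starting in $Y$ will be called \emph{windows}.

Suppose that for almost every $x$ we are given a random process
$(W_j)_{j\ge0}$, with law $\Prob_x$. We call it \emph{tight} if there are
measurable functions $p_t:M\to[0,1]$, tending to zero almost everywhere as
$t\to\infty$, such that
$$
\Prob_x(W_j>t)\le p_t(g^jx)\quad\text{for all } j\ge0 .
$$
Sums of tight processes are tight, and so is $\varphi(g^jx)$ for any finite
measurable function $\varphi$. Tightness may be checked separately on
countably many invariant sets. The next lemma is a version of the usual
drift criterion; compare~\cite{Haj}.

\begin{lemma}\label{l.drift}
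Let $\psi$ be a bounded function whose Birkhoff average is negative almost
everywhere on an invariant set. Suppose that $W_0=0$, that
$|W_{j+1}-W_j|\le T$, and that the conditional expectation of
$W_{j+1}-W_j$ given the past is at most $\psi(g^jx)$ whenever $W_j>T'$. Here
$T$ and $T'$ are positive constants. Then $(W_j)$ is tight on that set.
\end{lemma}

\begin{proof}
Let $-2\beta$ be the Birkhoff average of $\psi$. The function
$$
Z(y)=\sup_{n\ge0}\sum_{l=1}^n(\psi+\beta)(g^{-l}y)
$$
is finite almost everywhere. Suppose $W_j>T'+T+Z(g^jx)+t$, and let $j-n-1$ be
the last time before $j$ at which $W\le T'$. The last $n$ increments add up
to more than $Z(g^jx)+t$. Their conditional expectations add up to at most
$Z(g^jx)-\beta n$. By Azuma's inequality, the probability of this is at most
$$
\sum_{n\ge1}\exp\big(-(t+\beta n)^2/8T^2n\big),
$$
which tends to zero as $t\to\infty$.
\end{proof}

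\section{Controlling the derivative along an orbit}\label{s.control}

\subsection{Strategies and moves}

Fix $g\in\GG\cap\UU$ and a point $x$. We construct random matrices $B_j$ as
in \eqref{e.product}, starting from $B_j=I$ for all $j\ge0$.

\begin{definition}
A \emph{toss} at time $j$, in a shear direction $N$ (possibly zero),
replaces $B_j$ by $(I+N)B_j$ or $(I-N)B_j$, with probability $1/2$ each. An
\emph{$\eps$-strategy} is a rule prescribing successive tosses, whose times
and directions may depend on earlier outcomes, such that
$\|B_j-I\|\le\eps$ at every stage. For each $n$, the tosses at times less
than $n$ must be completed after a bounded number of tosses.
\end{definition}

Tosses need not be made in chronological order. The choices below are all
made measurably in $x$.

Suppose the current value of $B_jP_j$ is $L\Delta U$. A toss at time $j$ in
the direction $LNL^{-1}$ turns it into $L(I\pm N)\Delta U$, so it multiplies
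$\Delta$ on the left by $\Delta(I\pm N)$. We call this a \emph{move} with
\emph{effect} $\Delta(I\pm N)$. If moves are made in chronological order,
$\Delta(P_j)$ is simply the ordered product of the effects and the matrices
$A_l$. We use two kinds of moves.

\paragraph{Shears:} For any small shear direction $e\otimes\xi$ of a simple
factor $H_a$, there is a move with effect $I\pm e\otimes\xi\in H_a$. Usually
one takes $N=e\otimes\xi$. The exception is a factor $\SL(V_i)$ in the
symplectic case. There we choose $e'\in V_{k+1-i}$ with
$\omega(\cdot,e')=\xi$, scaling $e$ and $\xi$ so that $\|e\|=\|e'\|$, and
take $N=(e+e')\otimes\omega(\cdot,e+e')$.

\paragraph{Kicks:} For $i\le r$ and small $b>0$, there is a move whose effect
has $X_i=\log(1\pm b)$ and $X_l=0$ for the other $l\le r$. Let $e\in V_i$ be
a coordinate vector. In the volume preserving case take a coordinate vector
$e'\in V_k$ and $N=b(e+e')\otimes(e^*-e'^*)$. In the symplectic case take
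$N=b(e+e')\otimes\omega(\cdot,e+e')$, where $e'$ is the coordinate vector
paired with $e$.

\medskip

Given $\eps$, fix $\eps_1>0$ so that making at most $2d^2$ moves at each
time, with $\|e\otimes\xi\|\le\eps_1$ or $b\le\eps_1$, yields an
$\eps$-strategy. This is possible, uniformly, because $L$ stays close to
$I$. Such moves are called \emph{allowed}.

Given a frame field $ou$ and $\chi\in\zz$, a strategy transports the initial
frame to the random frames
\begin{equation}\label{e.transport}
u_j=\Delta(P_j)\,u(x)\,e^{-j\chi}S(x_0)\cdots S(x_{j-1}).
\end{equation}
We follow their relative position $R_j=u(x_j)^{-1}u_j\in H$. We have $R_0=I$.
A move with effect $h$ multiplies $R_j$ on the left by
$u(x_j)^{-1}hu(x_j)$. Passing to the next time replaces $R$ by
$D(x_j)S(x_j)RS(x_j)$. Multiplying the frames along the orbit by elements of
$\Sg$ removes the signs and changes none of the lengths $|D|$, $|R|$,
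$\rho(u)$. So in this section we omit the signs.

Both strategies below act only during certain windows, called
\emph{rounds}. To apply lemma~\ref{l.drift} to a function $W(R)$, we count
the whole outcome of a round as its first step. That is, $W_j=W(R_j)$,
except that $W_{j+1}=\dots=W_{j+N}=W(R_{j+N})$ when a round starts at time
$j$.

\subsection{Bounding the distortion}

\begin{proposition}\label{p.coarse}
Given $g\in\GG\cap\UU$ and $\eps>0$, there are a frame field $ou$ and
$\eps$-strategies for which $\rho(u_j)$ is tight.
\end{proposition}

\begin{proof}
We may assume that there is at least one simple factor. Let $c_1$ be given
by part 3 of lemma~\ref{l.algebra}, for $t=\eps_1$ and all the factors. Let
$c_2$ be a uniform constant such that the block diagonal part of any $n$
consecutive steps has $\rho\le c_2n$, and has norm and inverse norm at most
$e^{c_2n}$. Fix an integer $G$ with $\vartheta^Ge^{2c_2}<1$. Then fix
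$\delta_0>0$, much smaller than $\eps_1$, with
\begin{equation}\label{e.delta0}
40(G+2)\delta_0\le c_0c_1 .
\end{equation}

Each $E^i$ carries a single exponent. So, for any $\delta>0$, it has a
measurable Lyapunov inner product in which $Dg$ multiplies all lengths by
factors between $e^{\lambda_i-\delta}$ and
$e^{\lambda_i+\delta}$; see~\cite[Supplement]{KH}. On a middle symplectic
block, replace this inner product by its geometric mean with its
$\omega$-dual. The result is compatible with $\omega$, and obeys the same
bounds because the geometric mean is monotone and homogeneous. Taking
orthonormal bases up to scalars, and dual bases on dual blocks, we get a
frame field $ou$, possibly unbounded, with
$$
\rho(D)\le\delta_0\quad\text{almost everywhere.}
$$
Fix a large $C$. Call a point \emph{tame} if $\rho(u)\le C$ there, and let
$\eta_C$ be the measure of the other points.

\paragraph{Step 1:} Rotating with positive probability.

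A \emph{station} is an orbit segment of length $\ell$ whose first point and
at least half of whose points are tame. We claim that if $\ell$ is large,
depending on $C$ and $\eps_1$, the following holds. For any factor $H_a$ and
any orthogonal $w\in H_a$, there are allowed shears along a station which
turn the component $R_a$ at its start into $wR_a$ at its end, with
probability at least $2^{-d^2\ell}$.

By part 1 of lemma~\ref{l.algebra}, at each time there is an effect of size
$O(\delta_0)$ after which the step multiplies $R_a$ by an orthogonal matrix.
At tame times we can insert in addition any sufficiently small rotation,
since conjugation by $u$ is bounded there. As the group of rotations is
compact and connected, $\ell/2$ small rotations suffice to make the total
product equal to $w$. By \eqref{e.shears}, each of the $\ell$ effects is
obtained when at most $d^2$ allowed shears all come out with the plus sign.
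This proves the claim.

\paragraph{Step 2:} Description of a round.

Choose $J$ with $(1-2^{-d^2\ell})^{J/2}\le c_0/8$. Let $n\ge J\ell$ be large
and put $N=J\ell+Gn+n$. A segment of length $N$ is \emph{good} if the times
$0$, $J\ell$, $N-n$ and $N$ are tame, and at least half of its first $J$
consecutive subsegments of length $\ell$ are stations. By Markov's
inequality, the starting points of good segments have measure at least
$1-10\eta_C$. By \eqref{e.windows} we choose good windows covering measure
more than $1-10\eta_C-1/C$.

Let $W(R)=\rho(R)$. A round is played in each window at whose start $W$
exceeds a threshold $T'$, chosen large after all the other constants. Pick
the factor $a$ for which $\rho(R_a)$ is largest.

First we make the tosses of the \emph{last} $n$ times. They are the shears in
$H_a$ given by part 3 of lemma~\ref{l.algebra}, with their directions
computed as if the product started at time $N-n$. Let $Q$ be the
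$a$-component of the resulting block diagonal product over these $n$ times,
written in the frames $ou$. Then
$$
\E\rho(Q)\ge c_1n,\qquad \rho(Q)\le c_2n+2C .
$$

Then, knowing $Q$, we go through the stations in order. At each one, let $Q'$
be $Q$ times the $a$-component of the product of the defects from the end of
the station to time $N-n$. Thus $|\rho(Q')-\rho(Q)|\le\delta_0N$. Choose $w$
by part 2 of lemma~\ref{l.algebra}, for $Q'$ and the current $R_a$. The
lemma applies if $T'$ is large, because $\rho(R_a)$ has changed by at most
$c_2J\ell+2C$ since the start of the window. Attempt to produce $w$ as in
step 1. After the first success we make no more tosses in this window.

\paragraph{Step 3:} The drift.

In this step $O(1)$ denotes quantities bounded independently of $n$. No
tosses occur during the $Gn$ times preceding $N-n$. By \eqref{e.decay}, the
lower factor at time $N-n$ is $I+O(\vartheta^{Gn})$. By \eqref{e.tilt} and
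the choice of $G$, the true block diagonal product over the last $n$ times
differs from the one computed in step 2 by a left factor close to $I$. As
time $N$ is tame, this changes $W$ by $O(1)$.

If some attempt succeeds, the round therefore changes $W$ by at most
$$
-c_0\rho(Q)/2+3\delta_0N+O(1).
$$
Otherwise it changes $W$ by at most $\rho(Q)+3\delta_0N+O(1)$. Given $Q$, the
second case has probability at most $c_0/8$. By \eqref{e.delta0} and
$N\le(G+2)n$, the expected change is at most
$$
-c_0c_1n/4+3\delta_0N+O(1)\le-4\delta_0N
$$
for large $n$. The change is also bounded in absolute value. Outside rounds,
$W$ changes by at most $\delta_0$ per step.

Apply lemma~\ref{l.drift} with $\psi=\delta_0-4\delta_0N\one_Y$, on the
invariant set where the windows have density more than $1/2$. We find that
$W_j$ is tight there. So is $\rho(u_j)$, since $u_j=u(x_j)R_j$ and $u_j$
changes by a bounded left factor during a round. As $C\to\infty$ the measure
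of this invariant set tends to $1$. We finish by using, at each point, the
first integer $C$ for which the point belongs to it.
\end{proof}

\subsection{Improving an almost invariant frame field}

\begin{proposition}\label{p.fine}
Given $\eps>0$, $C>0$ and a small $\eta>0$, there are $\delta>0$ and $N$ with
the following property. Let $(g,ou,\chi)$ have type $(C,\eta,\delta)$. Then
there are $\chi'\in\zz$ with $|e^{\chi'-\chi}|\le\eta$, an initial frame
field, and $\eps$-strategies, such that the frames $u_j$ transported with
$\chi'$ satisfy:
\begin{enumerate}
\item $|u_j|$ is tight;
\item if $B,gB,\dots,g^{n-1}B$ are disjoint, then
$$
\int_B\sum_{j<n}\Prob_x\big(|u(x_j)^{-1}u_j|>4d\eta\big)\,d\mu(x)
\le 40\eta+N/n .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
We start from $ou$ itself, except on a small invariant set dealt with in
step 3. As before, a point is tame if $\rho(u)\le C$. We shall choose $K\ge1$
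and $N$ depending only on $\eps$, $C$, $\eta$, and then put
$$
c=\eta^2/(dKN),\qquad \delta=\eta c .
$$
Define $\chi'$ by $X_i(e^{\chi-\chi'})=c$ for all $i\le r$. Let $D^0$ and $D$
be the defects for $\chi$ and $\chi'$. They have the same simple components,
and $X_i(D)=X_i(D^0)+c$. Set
$$
W(R)=\sum_a|R_a|+K\sum_i\max\{X_i(R),0\},\qquad \iota=K|D| .
$$
A step without tosses increases $W$ by at most $\iota$, and
$N\int\iota\,d\mu\le\eta^2$.

Call a segment of length $N$ \emph{good} if its first point and at least half
of its points are tame, and the sum of $\iota$ along it is at most $\eta/4$.
These three conditions fail on sets of measure at most $\eta$, $2\eta$ and
$4\eta$. So we can choose good windows covering measure more than
$1-8\eta$. A round is played in a window if, at its start, some
$X_i(R)>\eta$ or some $|R_a|>\eta$. We pick one such index and act on it.

\paragraph{Step 1:} Rounds with $X_i(R)>\eta$.

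Make one kick, at the first time, with $b=\min\{\eps_1,\eta/2\}$. Afterwards
$X_i(R)$ is still non-negative, and its expected change is
$\frac12\log(1-b^2)\le-b^2/2$. The point is tame, so $\sum|R_a|$ increases by
at most a constant depending on $C$. Choose $K$ so large that the expected
change of $W$ due to the kick is at most $-\eta/2$.

\paragraph{Step 2:} Rounds with $|R_a|>\eta$.

Following a minimizing geodesic, find $h\in H_a$ with $|h|=\eta$ and
$|hR_a|=|R_a|-\eta$. Write $h$ as in \eqref{e.shears}, with $|t_l|\le1$. Let
$Q_j$ be the product of the defects from the start of the window to time $j$.
Then $|Q_j|\le1$. There is an integer $\nu$, depending only on $C$ and
$\eps_1$, such that at each tame time the shears with effects
$$
u(x_j)Q_j\,(I\pm t_lN_l/\nu)\,Q_j^{-1}u(x_j)^{-1}
$$
are allowed.

Split the tame times into $q$ consecutive groups of at least
$\lfloor N/2q\rfloor$ elements. In the $l$-th group, repeat the $l$-th of
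these shears until the sum of the signs reaches $\nu$ or the group ends. Let
$\nu\tau_l$ be the final sum. Since $N_l^2=0$, the position at the end of the
window is
$$
Q_N\,(I+\tau_qt_qN_q)\cdots(I+\tau_1t_1N_1)\,R .
$$
By the reflection principle for the simple random walk, all the $\tau_l$
equal $1$ except with probability $O(\nu N^{-1/2})$. In the exceptional case
$|\tau_l|\le N$, so the middle product has length $O(\log N)$. Choose $N$ so
large that the expected change of $W$ due to the middle product is at most
$-\eta/2$. These shears do not affect any $X_i$.

\paragraph{Step 3:} Tightness.

Taking the defects into account, each round changes $W$ by at most $-\eta/4$
on average. Let $M_1$ be the invariant set on which the windows have density
more than $1/2$ and the Birkhoff average of $N\iota$ is less than $\eta/8$.
Then
$$
\mu(M\smallsetminus M_1)\le16\eta+8\eta .
$$
The function $|u|$ is bounded, so $W_j$ has bounded increments.
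Lemma~\ref{l.drift}, with $\psi=\iota-(\eta/4)\one_Y$, shows that $W_j$ is
tight on $M_1$.

We also need to bound $X_i(R_j)$ from below. It is non-negative at time zero
and just after each kick of index $i$. In between, it changes only by the
terms $X_i(D)$. Hence
$$
X_i(R_j)\ge-Z(x_j),\qquad
Z(y)=\max_i\ \sup_{n\ge0}\ \sum_{l=1}^n-X_i\big(D(g^{-l}y)\big),
$$
where $Z=0$ if $r=0$. If $Z(y)>0$, some backward average of $|D^0|$ at $y$
exceeds $c$. The maximal ergodic theorem gives
$\mu\{Z>0\}\le\delta/c=\eta$.

If $k\ge2$ then $g$ is ergodic. So $M_1$ has full measure, and $Z$ is finite
because each $X_i(D)$ has positive mean. Thus $|u_j|$ is tight. If $k=1$,
then $|u_j|$ is tight on $M_1$, and on $M\smallsetminus M_1$ we use instead
the frame field and strategies of proposition~\ref{p.coarse}. In this case
$|\cdot|-\rho$ is bounded, so part 1 holds again.

\paragraph{Step 4:} Closeness to $u$.

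Since $W_n\ge0$, the expected number of rounds starting before time $n$ is at
most $(4/\eta)\sum_{j<n}\iota(x_j)$. So the times spent in rounds contribute
at most $4N\eta^{-1}\int\iota\,d\mu\le4\eta$ to the integral in part 2. The
times not in a window that starts at a non-negative time contribute at most
$8\eta+N/n$. The sets $\{Z>0\}$ and $M\smallsetminus M_1$ contribute at most
$25\eta$. At every remaining time we are in a window with no round. There
$|R_a|\le2\eta$ and $0\le X_i(R)\le2\eta$ for all $a$ and $i$, and so
$|R|\le4d\eta$.
\end{proof}

\section{From strategies to diffeomorphisms}\label{s.real}

\subsection{Realizing the tosses}

\begin{lemma}\label{l.laminate}
Let $N$ be a shear direction, $\Omega\subset\R^d$ a bounded open set, and
$\gamma>0$. There is a smooth conservative diffeomorphism $h$, compactly
supported in $\Omega$, such that $Dh$ is everywhere within $\gamma$ of
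$\{I+tN:|t|\le1\}$. Moreover $Dh=I+N$ and $Dh=I-N$ on two disjoint open
subsets of $\Omega$, each of relative measure more than $(1-\gamma)/2$.
\end{lemma}

\begin{proof}
The case $N=0$ is obvious, so let $N=v\otimes\xi\neq0$. Take a smooth
periodic function $F$ with $|F''|\le1$, such that $F''=1$ and $F''=-1$ each
hold on almost half of a period. For $\alpha>0$, the vector field
$\alpha F'(\xi(x)/\alpha)v$ has a constant multiple of
$\alpha^2F(\xi(x)/\alpha)$ as a Hamiltonian. In the volume preserving case,
this is meant in the first two of a system of linear coordinates with $v=e_1$
and $\xi=x_2$, the others being parameters.

Multiply the Hamiltonian by a cutoff $0\le\beta\le1$, compactly supported in
$\Omega$ and equal to $1$ on an open subset of almost full measure. The new
field has size $O(\alpha)$ and derivative $\beta F''(\xi/\alpha)N+O(\alpha)$.
As $N^2=0$, its time one map $h$ has derivative $I+tN+O(\alpha)$ with
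$|t|\le1$. At points whose trajectory stays where $\beta=1$, we have
$h(x)=x+\alpha F'(\xi(x)/\alpha)v$. It remains to take $\alpha$ small.
\end{proof}

\begin{lemma}\label{l.tower}
Suppose we are given $\eps$-strategies for $g$, and a set $B$ of positive
measure whose iterates $g^jB$, $-n_0\le j\le n$, are disjoint. There is a
sequence of maps $g'=g\circ h\in\DD$, with $\|Dh-I\|=O(\eps)$ and $h\to\id$
uniformly, with the following property. For $y$ distributed by normalized
volume on $B$, the law of
$$
\Big(y,\ \big(Dg'_{g'^jy}\big)_{-n_0\le j<n}\Big)
\quad\text{converges to that of}\quad
\Big(x,\ (A_jB_j)_{-n_0\le j<n}\Big).
$$
Here derivatives are written in the reference frames of $g$, the point $x$
is distributed like $y$, and $B_j=I$ for $j<0$.
\end{lemma}

\begin{proof}
By Lusin's theorem we may discard an arbitrarily small part of $B$ and assume
that $B$ is compact, that a fixed finite tree of tosses determines
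$B_0,\dots,B_{n-1}$, and that the times, directions and frames involved are
continuous in $x\in B$. Cover almost all of $B$ by finitely many tiny
disjoint open sets $\Omega$, whose union has almost the same measure as $B$
and whose iterates, from $-n_0$ to $n$, are disjoint. In each $\Omega$ follow
the strategy of one point $x\in B\cap\Omega$, using conservative charts at
the points $x_j$ with derivatives $o(x_j)$.

We go down the tree. To each node we attach an open set
$\Omega'\subset\Omega$ such that, for every $j$, the perturbation $h$ built so
far has derivative equal to the current $B_j$ on $g'^j\Omega'$. Suppose the
next toss is at time $j$. Apply lemma~\ref{l.laminate} in the open set
$h(g'^j\Omega')$, and compose $h$ on the left with the resulting map. This
map preserves that open set. So the sets $g'^l\Omega'$ are unchanged, and so
is $Dh$ on them for $l\ne j$. In particular the chronological order of the
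tosses is irrelevant. Pulling back the two sets given by the lemma, we obtain
the open sets attached to the next two nodes. On the small remainder of
$\Omega'$ we make no further changes.

The tree is finite, so the total remainder is as small as we please. At every
point, $Dh$ is close to a convex combination of matrices that occur in the
strategy. Finally, $h$ preserves each of the tiny sets $g^j\Omega$.
\end{proof}

We shall use repeatedly the following consequence of Lusin's theorem: if
measure preserving maps $g'$ converge uniformly to $g$, then
$\varphi\circ g'^j\to\varphi\circ g^j$ in measure for every measurable
$\varphi$. For instance, the values of any such $\varphi$ along the orbit may
be included in the laws of lemma~\ref{l.tower}.

\subsection{Globalization}

In the next statement it is essential that $C'$ is chosen before $\delta'$.
We assume $\eps$ is so small that the perturbations remain in $\UU$.

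\begin{proposition}\label{p.step}
Let $g\in\GG\cap\UU$ and $\eps,\eta'>0$.
\begin{enumerate}
\item There is $C'$ such that, for every $\delta'>0$, there is a triple
$(g',m',\chi')$ of type $(C',\eta',\delta')$. Here $g'$ is $O(\eps)$-close to
$g$ in the $C^1$ topology, and as close as we please in the $C^0$ topology.
\item Suppose $(g,m,\chi)$ has type $(C,\eta,\delta)$, with $\delta$ given by
proposition~\ref{p.fine}. Then in part 1 we may also require that
$|e^{\chi'-\chi}|\le\eta$ and
$$
\mu\big\{|m^{-1}\Phi^{-1}m'|>5d\eta\big\}<50\eta .
$$
Here $\Phi$ is a conservative bundle map sending the splitting of $g$ to that
of $g'$, and $\Phi\to I$ uniformly as $\eps\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with part 2. Take $\chi'$ and the frames $u_j$ from
proposition~\ref{p.fine}, and let $p_t$ express the tightness of $|u_j|$. Fix
$t$ with $\int p_t\,d\mu<\eta'/2$. The constant $C'$ will be $t$ plus a
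uniform constant.

Let $\theta>0$ be small, let $n$ be large, and put
$n_0=\lceil\sqrt\theta\,n\rceil$. Take a Rokhlin tower with floors $g^jB$,
$-n_0\le j\le n$, of measure more than $1-1/n$. We first check that the
frames are not too large at the ends of the tower. The increments of $|u_j|$
are bounded by some $T$. So if $|u_0|$ or $|u_{n-1}|$ exceeds $\theta n$, then
$|u_j|>\theta n/2$ for at least $\theta n/2T$ values of $j<n$. Hence
\begin{equation}\label{e.ends}
n\int_B\Prob_x\big(\max\{|u_0|,|u_{n-1}|\}>\theta n\big)\,d\mu(x)
\le\frac{2T}{\theta}\int p_{\theta n/2}\,d\mu ,
\end{equation}
which tends to zero as $n\to\infty$.

Take $g'$ far along the sequence of lemma~\ref{l.tower}, and let $\Phi=LU$ be
as in \eqref{e.Phi}. For $y\in B$ and $0\le j<n$, define $u'(g'^jy)$ by
formula \eqref{e.transport}, with $\chi'$ for $\chi$ and with
$$
\Phi(g'^jy)^{-1}Dg'^j_y\,\Phi(y)
$$
in the place of $\Delta(P_j)$. We do this only for those $y$ such that
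$g'^jy\in g^jB$ for all these $j$, and such that $|u'|\le2\theta n$ for $j=0$
and $j=n-1$. Everywhere else we put $u'=I$. Then $|u'|$ is bounded, and
$m'=\Phi ou'$ is a frame field for $g'$.

We compare $u'$ with $u_j$. Up to errors that vanish along the sequence of
lemma~\ref{l.tower}, the $n_0$ steps before $y$ are unperturbed. So
$L(y)=I+O(\vartheta^{n_0})$, by \eqref{e.decay}. By \eqref{e.Phi} and
\eqref{e.tilt}, the matrix that replaced $\Delta(P_j)$ is
$\Delta(P_j)(I+O(\vartheta^{n_0}))$. Thus $u'(g'^jy)$ differs from $u_j$ by a
right factor
$$
I+O\big(\vartheta^{n_0}e^{O(\theta n)}\big).
$$
For small $\theta$ this tends to $I$ as $n\to\infty$. Together with
\eqref{e.ends}, it shows that the orbit segments we kept cover measure
$1-O(\sqrt\theta)-o(1)$. It also gives
$$
\mu\{|u'|>t+1\}<\eta',\qquad \mu\{|u^{-1}u'|>5d\eta\}<50\eta
$$
for small $\theta$ and large $n$, by the two parts of
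proposition~\ref{p.fine}.

Now we estimate the defect of $m'$. It equals $I$ at each step inside a kept
segment. At the step entering or leaving such a segment its length is
$O(\theta n+1)$, and these steps have measure at most $2/n$. Elsewhere it is
bounded. Its integral is therefore $O(\sqrt\theta)+o(1)$, which we can make
less than $\delta'$ without changing $t$.

Finally, replace $g'$ by a very close element of $\GG$. Carry $m'$ to the new
splitting by a bundle map close to $I$, and include that map in $\Phi$. The
defects are bounded and converge in measure, so all the estimates persist.
This proves part 2.

For part 1, apply the same construction to proposition~\ref{p.coarse},
deleting the $\zz$-components of the frames and using $\rho$ in the place of
$|\cdot|$. We obtain $g'\in\GG$ and a bounded $u'$ with
$\mu\{\rho(u')>C'\}<\eta'$ and $\int\rho(D)\,d\mu$ as small as we please. In
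fact $\int\sum_a|D_a|\,d\mu$ is small too, since the simple components of the
defect equal $I$ inside the kept segments.

It remains to correct the functions $X_i(D)$ when $r\ge1$. Then $g'$ is
ergodic. Choose $\chi'$ so that they have mean zero. Multiplying $u'$ by
$e^{\varphi}$, with $\varphi:M\to\zz$ bounded, changes them by arbitrary
bounded coboundaries, and affects neither $\rho(u')$ nor the $D_a$. So we can
replace them by long Birkhoff averages, which are small in $L^1$.
\end{proof}

\section{Proof of the theorems}\label{s.proofs}

\subsection{Proof of theorem~\ref{t.dense}}

Start from any $g_0\in\GG\cap\UU$. Fix small summable sequences $\eta_j$ and
$\eps_j$. Let $\eps_j$ decrease so fast that the successive perturbations
converge in a prescribed neighborhood of $g_0$ in $\UU$, and that the
corresponding bundle maps satisfy $\sum\|\Phi_j-I\|<\infty$.

Part 1 of proposition~\ref{p.step}, with $\eps_0$ and $\eta'=\eta_1$, gives a
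constant $C_1$. Let $\delta_1\le\eta_1$ be admissible in
proposition~\ref{p.fine} for $(\eps_1,C_1,\eta_1)$. Then take a triple
$(g_1,m_1,\chi_1)$ of type $(C_1,\eta_1,\delta_1)$. Continue in the same way
with part 2. From $(g_j,m_j,\chi_j)$ and $\eta'=\eta_{j+1}$ we first get
$C_{j+1}$, then choose $\delta_{j+1}\le\eta_{j+1}$ for
$(\eps_{j+1},C_{j+1},\eta_{j+1})$, and then get the next triple.

The $g_j$ converge to some $g\in\UU$, and the $\chi_j$ to some $\chi\in\zz$.
The maps $\Psi_j=\Phi_{j-1}\cdots\Phi_1$ converge uniformly, together with
their inverses. We have
$$
\Psi_{j+1}^{-1}m_{j+1}=\Psi_j^{-1}m_j\cdot\big(m_j^{-1}\Phi_j^{-1}m_{j+1}\big).
$$
By the Borel--Cantelli lemma, at almost every point the last factor has
length at most $5d\eta_j$ for all large $j$. So $m_j$ converges almost
everywhere to a frame field $m$ for $g$, and $m_j\circ g_j\to m\circ g$ in
measure. The defects tend to $I$ in measure. Passing to the limit in
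\eqref{e.defect},
\begin{equation}\label{e.final}
m(gx)^{-1}Dg_x\,m(x)=S(x)e^\chi,\qquad S(x)\in\Sg ,
\end{equation}
almost everywhere. The columns of $m$ are the required vector fields. The
entries of $\chi$ are the Lyapunov exponents of $g$, and by domination they
decrease strictly from one block to the next.

If the bundles are orientable, multiply $m$ by elements of $\Sg$ to make it
positively oriented on each block. Since $M$ is connected, $S$ becomes
constant.

If $k\ge2$, every $g_j$ is ergodic. Fix a dense sequence in $C^0(M)$. Once
$g_j$ is constructed, choose a time at which the Birkhoff averages of the
first $j$ functions are within $1/j$ of their integrals, in $L^2$. This is a
$C^0$ open condition on the map. Take all later perturbations so $C^0$ small
that $g$ satisfies it too. Then $g$ is ergodic. \qed

\subsection{Proof of theorem~\ref{t.generic}}

For every $g\in\UU$ define
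$$
\lambda_i(g)=\frac1{\dim E^i}\int\log\big|\det Dg|E^i\big|\,d\mu .
$$
Use these numbers to define $\err_n(g,x)$, and let $N_n(g,x)$ be the linear
map equal to $e^{-n\lambda_i(g)}Dg^n_x$ on each $E^i_x$. For fixed $n$, both
are continuous in $(g,x)$. The $\lambda_i(g)$ are the Lyapunov exponents when
$g\in\GG$, and also when $g$ satisfies \eqref{e.final}.

Fix a distance on the manifold of linear maps between tangent spaces of $M$.
Let $\mathcal{O}_l$ be the set of $g\in\UU$ such that:
\begin{itemize}
\item[(i)] the points $x$ for which $N_n(g,x)$ is at distance less than $1/l$
from $\id_{T_xM}$, for some $n>l$, have measure more than $1-2^{-l}$;
\item[(ii)] for some $n>l$, we have $\mu\{\err_n(g,\cdot)<a_n\}>1-2^{-l}$.
\end{itemize}
This set is open. We claim that it contains every $g$ satisfying
\eqref{e.final}, and so is dense.

For such $g$, the map $N_n(g,x)$ sends the frame $m(x)$ to
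$m(g^nx)S(g^{n-1}x)\cdots S(x)$. Apply Poincar\'e recurrence to the finite
extension $(x,S)\mapsto(gx,S(x)S)$ and the measurable function
$(x,S)\mapsto m(x)S$. This gives (i). Also
$$
\err_n(g,x)\le\varphi(x)+\varphi(g^nx),\qquad
\varphi=\log\max\{\|m\|,\|m^{-1}\|\}.
$$
Since $a_n\to\infty$, this gives (ii) for all large $n$.

By the Borel--Cantelli lemma, every map in the residual subset
$\GG\cap\bigcap_l\mathcal{O}_l$ of $\UU$ satisfies (a) and (b). \qed

\subsection{Proof of theorem~\ref{t.sharp}}

The set of $g\in\UU$ such that $\mu\{\err_n(g,\cdot)>b_n\}>1-2^{-l}$ for some
$n>l$ is open. As above, it suffices to show that it is dense. Take
$g\in\GG\cap\UU$, a small $\eps$, and a large $n$. We realize a strategy by
lemma~\ref{l.tower}, on a Rokhlin tower of almost full measure whose height
is much larger than $n$.

If $k=1$, use at all times the shears of part 3 of lemma~\ref{l.algebra}.
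Outside a set of arbitrarily small measure, the matrix of $Dg'^n$ has
$\rho\ge c_1n/3$. Since $\lambda_1(g')=0$ by definition, the error there is at
least a fixed multiple of $n$.

If $k\ge2$, begin with a toss in the zero direction. According to its outcome,
either do nothing or make a kick of index $1$, with $b=\eps_1$, at every time.
Put $\beta=-\frac12\log(1-b^2)>0$ and $\Lambda=\lambda_1(g)\dim E^1$. By
\eqref{e.tilt}, \eqref{e.Phi}, the ergodic theorem and the law of large
numbers, $\frac1n\log|\det Dg'^n|E^1|$ is close to $\Lambda$ on almost half of
$M$ and close to $\Lambda-\beta$ on almost all the rest. Its integral,
$\lambda_1(g')\dim E^1$, is then close to $\Lambda-\beta/2$. So
$\err_n(g',\cdot)\ge\beta n/3d$ outside a set of arbitrarily small measure.

In both cases the error exceeds $b_n$ when $n$ is large. \qed

\end{document}
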